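\documentclass[10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\run}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title[Isolated points of $M'$]{The derived set of the Markov spectrum is not perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreira proved in 2018 that the set $L'$ of accumulation points of the Lagrange spectrum is perfect, and he asked whether the Markov spectrum $M$ has the same property.

In this paper, we show that the answer is negative. More precisely, we construct infinitely many isolated points of $M'$. They lie in $M\setminus L$ and converge to $(644+4\sqrt5)/209=3.124135\dots$
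\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}
The Lagrange and Markov spectra $L\subset M$ are closed subsets of $\mathbb R$ recording the best constants of approximation of irrational numbers and the minima of indefinite binary quadratic forms. We refer to \cite{CF} for their classical theory.

Freiman \cite{Fr68} found the first points of $M\setminus L$, near $3.118$. Matheus and Moreira \cite{MM} described $M$ around these points by combining two properties. The first is \emph{local uniqueness}: a Markov value determines a long central string. The second is \emph{self-replication}: forbidden strings force this string to repeat forever on one side. The other side remains free, and it produces a Cantor set in $M\setminus L$.

Moreira \cite{Mo} proved that $L''=L'$, where a prime denotes the set of accumulation points, and he asked whether $M''=M'$. Erazo, Jeffreys and Moreira \cite{EJM} established this equality inside their \emph{good intervals}, which include $[3.05082,3.122183)$ and $[3.1299,3.285441)$, and left the general case open. We show that the equality fails between these two intervals.

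\begin{theorem}\label{t.A}
One has $M''\neq M'$. In fact, there is a sequence of isolated points of $M'$ decreasing to
$$t_*=\frac{644+4\sqrt5}{209}=3.124135\dots$$
\end{theorem}

Our arguments also describe both spectra near these points.

\begin{proposition}\label{p.B}
Each point $t$ of this sequence has a neighborhood which is disjoint from $L$, and in which $M$ consists of $t$ and of a sequence converging to $t$.
\end{proposition}

We use the mechanism of \cite{Fr68,MM} for two periodic sequences $\ov V$ and $\ov W$ at the same time, so that no side remains free. At the level $t$, the word $V$ self-replicates to the right. There is exactly one way of leaving $\ov W$ to the right, and it leads to $\ov V$. Since $\ov W$ is invariant under transposition, the only remaining parameter is the number of copies of $W$.

Our words are too long for local uniqueness to be checked digit by digit. We check a few scales directly and treat the others by a random choice. The idea of proving local uniqueness by a probabilistic argument is due to Erazo, Lima, Matheus, Moreira and Vieira \cite{ELMMV}, who implemented it differently near $3$. We also use two periodic orbits with multiplicatively independent multipliers, as in \cite{JMM,EMM}.

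\subsection{Organization of the article}
Section \ref{s.prelim} collects some preliminaries. In Section \ref{s.def} we define $V$, $W$ and $t$, and we state Theorem \ref{t.main}, which implies both results above. Sections \ref{s.forbidden} and \ref{s.allowed} list forbidden and allowed strings. We prove self-replication in Section \ref{s.replication} and local uniqueness in Section \ref{s.unique}, and we conclude in Section \ref{s.proof}. Appendix \ref{a.cover} contains a covering estimate.

\section{Some preliminaries}\label{s.prelim}

\subsection{Some notations}
The length of a word $X$ is $|X|$, and its transpose is $X^T$. A subscript repeats a digit, a superscript repeats a word, and a bar indicates infinite repetition. A \emph{tail} is a sequence $z\in\{1,2\}^{\mathbb N}$. Tails situated to the left of a word are read leftwards. We put
$$\varphi=\tfrac{1+\sqrt5}{2},\qquad q=-\varphi^{-2},\qquad P=222122,\qquad Q=P^T,\qquad g=11P.$$
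The letter $c$ denotes positive absolute constants.

\subsection{Lagrange and Markov spectra}
For $x\in(\mathbb N^*)^{\mathbb Z}$, let
$$\lambda_i(x)=[x_i;x_{i+1},\dots]+[0;x_{i-1},x_{i-2},\dots],\qquad m(x)=\sup_i\lambda_i(x).$$
We use the following classical facts (see \cite{CF}). The set $M$ consists of the finite values of $m$, and each of them equals $m(x)=\lambda_0(x)$ for some $x$. The set $L$ is the closure of the set of values of $m$ on periodic sequences. If $m(x)\leq\sqrt{12}$, then $x\in\{1,2\}^{\mathbb Z}$.

We say that $x$ \emph{leaves} a word $w$ at the position $n$ if it follows $w$ from the beginning of $w$ up to the position $n-1$, and $x_n\neq w_n$. Such a \emph{deviation} increases $\lambda_i$ for all $i<n$ of one parity, and decreases it for the other $i<n$. We call the former the \emph{parity of the deviation}. It is the parity of $n$ if a $1$ is replaced by a $2$, and that of $n-1$ if a $2$ is replaced by a $1$.

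\subsection{Continued fractions}
We measure tails in the coordinate
$$y(z)=\frac{\varphi^{-1}-[0;z]}{u_0\,([0;z]+\varphi)},$$
where $u_0=0.096061\dots$ is chosen so that $y(Q\ov1)=1$. Then $y(\ov1)=0$ and $y(1z)=q\,y(z)$. We shall need the constants
\begin{gather*}
p=y(P\ov1)=1.05154\dots,\qquad \beta_2=y(22\ov1)=1.01253\dots,\qquad \beta_g=y(22\ov g)=1.01726\dots,\\
\kappa=\Big(\frac{7+3/\varphi}{5+2/\varphi}\Big)^2=2.01589\dots,\qquad \tau=q^{-2}p-\kappa\approx5.1915.
\end{gather*}

A finite word $X$ acts on $[0;z]$ by a M\"obius map sending $-1/[0;X^T\ov1]$ to $-\varphi$. Hence there is a number $\mu(X)$, of sign $(-1)^{|X|}$, such that
\begin{equation}\label{e.mob}
y(Xz)=y(X\ov1)+\frac{\mu(X)\,y(z)}{1+\theta\,y(X^T\ov1)\,y(z)},\qquad \theta=\varphi^2u_0^2<0.0242.
\end{equation}
We have $\mu(1)=q$, and the chain rule gives
\begin{equation}\label{e.mult}
\mu(XY)=\frac{\mu(X)\mu(Y)}{(1+\theta\,y(X^T\ov1)\,y(Y\ov1))^2}.
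\end{equation}
By induction, $\mu(X^T)=\mu(X)$. Also, $\mu(XY)=\mu(X)\mu(Y)(1+O(|q|^n))$ whenever $X$ ends, or $Y$ begins, with $1_n$.

All tails satisfy $-0.51<y(z)<1.33$, and $|y(z')-y(z)|>0.7$ if $z$ and $z'$ have different first digits. In this case \eqref{e.mob} gives
\begin{equation}\label{e.local}
\log|y(Xz')-y(Xz)|=\log|\mu(X)|+f\big(y(X^T\ov1),\,y(z),\,y(z')\big)
\end{equation}
for a fixed bounded Lipschitz function $f$. We call its first two arguments the \emph{local data}. Finally, $y$ covers $[-1.5,3.9]$ as $[0;z]$ runs through $[0,1]$, so that
\begin{equation}\label{e.outside}
|y(z)-y(X\ov1)|\geq|\mu(X)|\quad\text{if $z$ does not begin with $X$.}
\end{equation}

Let $K$ be the set of values of $y$ on tails not containing $121$. We check in Appendix \ref{a.cover} that
\begin{equation}\label{e.cover}
K\text{ is covered by }O(r^{-0.44})\text{ intervals of length }r\qquad(0<r<1).
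\end{equation}

\section{An isolated point of $M'$}\label{s.def}

Let $e^{-\alpha}$ be the multiplier of the M\"obius map of $g$ at its attracting fixed point. The matrix of $g$ has trace $328$, so $e^\alpha>1$ is a unit of $\mathbb Q(\sqrt{26895})$. Thus $\alpha/\log\varphi^4$ is irrational. Let $H$ be a large denominator of one of its convergents. Then
\begin{equation}\label{e.dense}
\{k\alpha:H\leq k<2H\}\text{ is $O(1/H)$-dense modulo }\log\varphi^4.
\end{equation}
Put
$$N=4H^2,\qquad \e=q^N,\qquad \run r=1_{N+r}.$$
Asymptotic notation refers to $H\to\infty$ and is uniform in all other choices. The \emph{depth} of a word $X$ is $\log|\mu(X)|/\log\e$. It is additive up to $o(1)$, and we omit errors $o(1)$ when quoting depths.

Let $J_0$ be the least even integer with $q^{J_0}\leq1/N$, let $\ell=200J_0$, and put
$$Z(J)=1_\ell\,22\,1_J\,22\,1_{2\ell-J}.$$
A \emph{switch of level $J$} is one of the two words $Z(J)$ (on) and $Z(\ell)$ (off), which have the same length. A \emph{register} is a list of five switches of each even level $J\in(J_0,100J_0]$. A \emph{tuning word} is a word
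$$T=(22\,g^{k_1}Z_1)(22\,g^{k_2}Z_2)\cdots(22\,g^{k_h}Z_h),\qquad H\leq k_i<2H,$$
where $Z_1,\dots,Z_h$ are the switches of two consecutive registers. Its length is even and is $O(H\log N)$, so its depth is $o(1)$. By \eqref{e.mult}, turning on one switch of level $J$ inside any word decreases $\log|\mu|$ by
\begin{equation}\label{e.switch}
\sigma_J+O(N^{-200}),\qquad \sigma_J=2\log(1+\theta\beta_2^2q^J).
\end{equation}
In particular, the total effect of the switches of $T$ is $O(1/N)$.

Given two tuning words $T_1$, $T_2$, consider the words of odd length
$$X_1=T_1\,1_{n_1}\,22\quad(n_1\text{ odd}),\qquad X_2=1_{N/2+1}\,T_2\,1_{n_2}\,22\quad(n_2\text{ even}).$$
We require that, for all states of the switches,
\begin{equation}\label{e.rho}
\rho_1:=\frac{\kappa q^2\e^2\mu(P)^3}{|\mu(X_1)|}\in[0.015,0.11],\qquad
\rho_2:=\frac{\kappa q^{-4}\e\,\mu(P)}{|\mu(X_2)|}\in[23,25].
\end{equation}
Since $0.11/0.015>\varphi^4$, the first condition is met by choosing $n_1\sim2N$, whatever the exponents $k_i$ of $T_1$ are. By \eqref{e.dense}, the second one is met by choosing the last exponent of $T_2$ and $n_2\sim N/2$. The exponents of $T_1$ and the states of the switches will be chosen in Section \ref{s.unique}; until then they are arbitrary.

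Let $F=\run0P\run{-2}P\run2P\run0P$, and define five \emph{blocks}:
$$\begin{array}{l|c|c}
&\text{depth}&\text{length}\\\hline
A=\run{-2}P\run0X_1\run3P\,X_2\run5Q\run1PF&12&\text{odd}\\
B=\run{-2}P\run0X_1\run5PF&9&\text{even}\\
C=\run{-2}P\run0X_1\run3PF&9&\text{even}\\
D=\run{-2}P\run3PF&6&\text{odd}\\
E=\run{-2}P\run0X_1\run3P\,X_2\run7PF&11&\text{even}
\end{array}$$
Next, put
\begin{gather*}
V=ABCADC,\qquad G_0=EC\,ADC\,ABC\,V,\qquad G=G_0VVV\cdots,\\
\Pi=PFC\,VVV\,G_0,\qquad W=\Pi\,1_{10N+1}\,\Pi^T\,1_{1000N}.
\end{gather*}
The words $V$ and $W$ have odd lengths, and their depths are $57$ and $1646$. The transpose of $\ov W$ is a shift of $\ov W$. Finally, let
$$\xi=\cdots WWW\,PFCVG,\qquad \xi^{(n)}=(PFCVG)^T\,1_{1000N}\,W^n\,PFCVG,\qquad t=m(\xi).$$

\begin{theorem}\label{t.main}
If $H$ is large, the tuning words can be chosen so that:
\begin{itemize}
\item[(i)] $t>t_*$ and $t-t_*\asymp\e$;
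\item[(ii)] $m(\xi^{(n)})\to t$ as $n\to\infty$, and $m(\xi^{(n)})\neq t$ for all $n$;
\item[(iii)] every $x$ with $m(x)=\lambda_0(x)$ sufficiently close to $t$ is a shift of $\xi$, of $\xi^T$, or of some $\xi^{(n)}$.
\end{itemize}
\end{theorem}

By (ii) and (iii), $t$ is an isolated point of $M'$. None of the sequences in (iii) is periodic, so $L$ avoids a neighborhood of $t$. Together with (i), this gives Theorem \ref{t.A} and Proposition \ref{p.B}. The rest of the paper proves Theorem \ref{t.main}.

\section{Forbidden strings}\label{s.forbidden}

For tails $z$ not containing $121$, the largest value of $[0;z]$ is $[0;\ov{1,2,2,2}]$. This leads to the following ranges, according to the first digits of $z$:
\begin{equation}\label{e.ranges}
\begin{gathered}
21:\ [0.3693,0.3868],\qquad 22:\ [0.41287,0.42207],\qquad 222:\ [0.41287,0.41445],\\
112:\ [0.5855,0.5872],\qquad 111:\ [0.6132,0.6307],\qquad 12:\ [0.7032,0.7078].
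\end{gathered}
\end{equation}
A position is \emph{critical} if it carries the asterisk in $1222^*122=1P$ or in $2212^*221=Q1$.

\begin{lemma}\label{l.coarse}
If $m(x)\leq3.1243$, then $x$ contains none of the strings
$$121,\qquad 1P2,\qquad 21P112,\qquad 111P112$$
and none of their transposes. Moreover, every position with $\lambda_i(x)>3.123$ is critical.
\end{lemma}

\begin{proof}
The string $121$ gives a value larger than $3.15$. If $z_-$ and $z_+$ are the tails to the left and to the right of $P$, the value at the third digit of $P$ is
\begin{equation}\label{e.value}
2+\frac{2+[0;z_-]}{5+2[0;z_-]}+\frac{5+2[0;z_+]}{7+3[0;z_+]}.
\end{equation}
By \eqref{e.ranges}, this exceeds $3.1259$ for $1P2$, and $3.1244$ for the last two strings.

Suppose that $\lambda_i(x)>3.123$. Then $x_i=2$, and exactly one of its neighbors is $1$, say $x_{i+1}$. As $2+0.42207+0.6307<3.123$, the next two digits are $22$. Hence $[0;x_{i-1},\dots]>1.123-0.7078>0.41445$, and the left tail begins with $221$.
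\end{proof}

For $z_\pm=\ov1$, the value \eqref{e.value} is $t_*$. In terms of $y_\pm=y(z_\pm)$, it reads
\begin{equation}\label{e.lambda}
t_*+c_0\Big(\frac{y_+}{1+\theta_+y_+}-\frac{\kappa\,y_-}{1+\theta_-y_-}\Big)
\end{equation}
with constants $c_0>0$ and $0<\theta_\pm<0.03$.

A vertical bar after a word will indicate the critical position of its last $P$. The positions $V|V$ and $V|E$ are called \emph{centers}. Let $s_0$ be the value at the centers of $\ov V$. By \eqref{e.lambda},
\begin{equation}\label{e.s0}
s_0=t_*+(c_0\tau+o(1))\,\e.
\end{equation}
We say that $x$ is \emph{admissible} if $m(x)\leq s_0+\e^{60}$.

\begin{lemma}\label{l.bridge}
Let $z$ be a tail of an admissible sequence which begins with $2$ and is preceded by $1$. Then $y(z)\in I:=[0.999,1.052]$. If $z$ is preceded by $\run{-2}$, then $1-O(\e)\leq y(z)\leq p+O(\e)$.
\end{lemma}

\begin{proof}
The tail begins with $22$, so the first claim follows from \eqref{e.ranges}. If $y(z)>p$, then $z$ begins with $222$, and the value at its third digit is at least $t_*+c(y(z)-p)-O(\e)$. If $y(z)<1$, then $z$ begins with $2212$, and the value at its fourth digit is at least $t_*+c(1-y(z))-O(\e)$.
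\end{proof}

\begin{lemma}\label{l.sweep}
Let $z'$ be a tail of an admissible sequence, and let $n$ be the first index where it differs from a tail $z$.
\begin{itemize}
\item[(i)] If $z$ begins with $g^k$ and $2\leq n\leq8k$, then $y(z')<y(z)$.
\item[(ii)] If $z$ begins with $(g^T)^k22$ and $16<n\leq8k+2$, then $y(z')>y(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
In $g=11222122$, only changes at the digits number $1,4,8$ increase $y$. They create $1P2$, $121$ and $121$. In $g^T=22122211$, only changes at the digits number $1,5,8$ decrease $y$. They create the transposes of $111P112$, $121$ and $21P112$.
\end{proof}

We now compare other critical positions with the centers of $\ov V$.

\begin{lemma}\label{l.linear}
Let $Y$ and $X$ be as in a row of the table below. Suppose that $x$ contains $YX$, preceded by a tail of coordinate $(\zeta+o(1))\e$ and followed by a tail of coordinate $(\eta+o(1))\e$, where $\zeta,\eta=O(1)$. Let $i$ be the last critical position of $Y$. Then $\lambda_i(x)-s_0=\omega\,(\Psi(\eta)+o(1))$, where $\omega\geq c\e^{14}$ depends only on the row and on our choice of words.
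$$\begin{array}{c|c|c|l}
&Y&X&\Psi(\eta)\\\hline
1&Q&\emptyset&\zeta-\kappa\eta-\tau\\
2&P&\emptyset&\eta-\kappa\zeta-\tau\\
3&P\run0P&\run{-2}P&\eta-\beta_g-\kappa q^2(\zeta-q^2)\\
4&PF&\run{-2}P\run0X_1&q^3p-\eta-\rho_1(\zeta-q^3\beta_2)\\
5&PFC&A\run{-2}P&\beta_g-\eta-\rho_2(\zeta-q^3)
\end{array}$$
\end{lemma}

\begin{proof}
Rows 1 and 2 are \eqref{e.lambda} and \eqref{e.s0}. In rows 3, 4, 5, the word $YX$ also surrounds the centers of $\ov V$, with $(\zeta,\eta)$ equal to $(q^2,\beta_g)$, $(q^3\beta_2,q^3p)$, $(q^3,\beta_g)$ respectively. By \eqref{e.mob} and \eqref{e.lambda}, changes of $\eta$ and $\zeta$ enter with the weights $c_0\e\mu(X)$ and $-c_0\e\kappa\mu(Y)/\mu(P)$. The second weight is negative, and the first one has the signs $+,-,-$. By \eqref{e.mult} and \eqref{e.rho}, the modulus of their quotient is $\kappa q^2$, $\rho_1$, $\rho_2$ respectively, up to $o(1)$.
\end{proof}

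At each position $i$ listed below, our words continue with $X\run rP$, so that $\eta=q^rp$. The last two columns are obtained by substituting the constants of Section \ref{s.prelim} and \eqref{e.rho}.
{\small
$$\begin{array}{c|l|c|c|c|c|c}
&\text{position}&\text{row}&\zeta&r&\Psi(q^rp)&\Psi(0.999q^{r-2})\\\hline
(a)&Q\text{ in }A&1&q^5\beta_2&1&<-4&>0.07\\
(b)&P\text{ before }F,\text{ third }P\text{ of }F&2&[qp,q^2]&0&<-3&>1\\
(c)&\text{first }P\text{ of }F&3&[qp,0]&2&<-0.7&>0.02\\
(d)&A|B&4&qp&5&<-0.01&>0.002\\
(e)&B|C,\ D|C,\ E|C,\ 1_{1000N}PF|C&4&[q^3,0]&3&<-10^{-5}&>0.3\\
(f)&BC|AD,\ EC|AD&5&q^5\beta_2,\ q^7\beta_2&3&<-0.01&>0.03
\end{array}$$}
The critical position of the last $P$ in $X\run rP$ is called the \emph{successor} of $i$.

We add one more position, namely
$$(g)\qquad ECADC\,|\,ABCAB\quad\text{in }G_0.$$
On its left, it shares the word $PFCADC$, of even length and depth $40$, with the centers of $\ov V$. The next tail has coordinate about $q^7\beta_2\e$ instead of $q^5\beta_2\e$. On its right, it agrees with $\ov V$ up to depth $44$. Therefore $s_0-\lambda_i$ is positive and $\asymp\e^{41}$. We define its successor to be the critical position of the $Q$ in the second $A$ after the bar, which lies at depth $37$.

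In all seven cases, the successor has the same parity as $i$.

\begin{lemma}\label{l.successor}
Let $i$ be a position of type $(a)$--$(g)$ in $V$ or $G_0$, with successor $i'$. An admissible sequence cannot leave this word at a position in $(i,i']$ by a deviation of the parity of $i$.
\end{lemma}

\begin{proof}
The left contexts used above lie inside the word in question. In case $(g)$, the deviation increases $\lambda_i$ by more than $\e^{38}$, which is too much.

In the other cases, increasing $\lambda_i$ means moving $\eta$ from $q^rp$ away from $0$. A deviation at the first or third digit of the last $P$ moves $\eta$ in the opposite direction, and one at the second digit creates $121$. So the deviation occurs before this $P$. Either it occurs before the end of $X$, or it shortens the run $\run r$ by an even number of digits. By Lemma \ref{l.bridge} and monotonicity, $\lambda_i$ is then at least its value for $\eta=0.999q^{r-2}$. This is at least $s_0+c\e^{14}$.
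\end{proof}

\section{Allowed strings}\label{s.allowed}

The blocks $A$ and $E$ have a common prefix of odd length and depth $6$, followed by $\run5Q$ and $\run7P$ respectively. Hence replacing $A$ by $E$ decreases the value at the preceding bar, by an amount $\asymp\e^7$. Let $s_1$ be the value at the bar of $\cdots VVV|VG$. Since $|V|$ is odd, $s_1-s_0$ is positive and $\asymp\e^{64}$.

Similarly, consider a center preceded by $PFCV^k$, where $k\in\{1,2\}$. Suppose that the tail before this word has $\zeta=q^5\beta_2$ or $\zeta=0$, instead of the value $\zeta=q^3$ found in $\ov V$. Compared with the past of $\ov V$,
\begin{equation}\label{e.past}
\text{this past }\begin{cases}\text{increases the value by an amount }\asymp\e^{71}&\text{if }k=1,\\ \text{decreases the value by an amount }\asymp\e^{128}&\text{if }k=2.\end{cases}
\end{equation}

The bar in $\Pi=PFCVV|VG_0$ and its mirror image in $\Pi^T$ are called \emph{main positions}. We index $\ov W$ so that $0$ is the main position of a copy of $\Pi$. The next main position $i_1$ is even and lies at depth $392$. The following ones are $|W|$, $|W|+i_1$ and $2|W|$. We index $\xi$ so that it leaves $\ov W$ inside the copy of $\Pi$ whose main position is $2|W|$. This deviation replaces the first block of the second $V$ of $\Pi$ by $E$. It is even, and it occurs at depth $2850$ from $i_1$.

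\begin{lemma}\label{l.allowed}
In $\ov W$ and $\xi$, all positions other than the main ones have values at most $s_0+O(\e^{71})$. Moreover $t=\lambda_{i_1}(\xi)$, $t-m(\ov W)\asymp\e^{2850}$, and
$$s_0+\e^{65}<m(\ov W)=\lambda_0(\ov W)<t<s_1-\e^{150}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{l.coarse}, whose last assertion uses only the absence of $121$, it suffices to consider critical positions. Those of types $(a)$--$(g)$ have values below $s_0$. Up to transposition, the others are the following.
\begin{itemize}
\item A $P$ inside some $g^k$ has value below $3.1238$, by \eqref{e.ranges} and \eqref{e.value}.
\item A $P$ followed by $X_2$ has $y_+\leq-c\e^{1/2}$, so its value is below $t_*$.
\item A $P$ preceded by the maximal run $\run{-2}$, and the last $P$ of $\Pi$, have $\Psi<0$ in row 2.
\item The position $A|D$ has $\Psi<0$ in row 3, with $\zeta=q^2$ and $\eta=q^3p$.
\item The positions $BC|V$ and $1_{1000N}PFC|V$ have $\Psi<0$ in row 5, with $\eta=\beta_g$.
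\item The centers $V|E$ have values below $s_0$.
\item The centers $V|V$ which are not main have values $s_0+O(\e^{71})$, by \eqref{e.past}.
\end{itemize}
To the right of $0$, the sequence $\ov W$ agrees with $VG$ up to depth $191$. So $s_1-\lambda_0(\ov W)$ is positive and $\asymp\e^{128}$, by \eqref{e.past}. Finally, passing from $\ov W$ to $\xi$ decreases the values at the odd main positions. It increases them at the even ones, and the increase is largest at the nearest one, $i_1$.
\end{proof}

\section{Self-replication}\label{s.replication}

\begin{lemma}\label{l.chain}
Let $w$ be $V$ or $G_0$. Let $j$ be the critical position of the $Q$ in the first block of $V$, respectively of the $P$ following $\run7$ in $G_0$. Let $j'$ be the last critical position of $w$. Then $j\equiv j'\pmod 2$, and an admissible sequence cannot leave $w$ at a position in $(j,j']$ by a deviation of this parity.
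\end{lemma}

\begin{proof}
By Lemma \ref{l.successor}, it suffices to join $j$ to $j'$ by successors. The steps $(b),(c),(b)$ cross any copy of $F$; we omit them from the lists. In $V$, the remaining steps are
$$(a),\qquad (d)\ A|B,\qquad (e)\ B|C,\qquad (f)\ BC|AD,\qquad (e)\ D|C.$$
In $G_0$, they are $(e)$ $E|C$, $(f)$ $EC|AD$, $(e)$ $D|C$ and $(g)$, followed by the steps of the final $V$.
\end{proof}

\begin{lemma}\label{l.exit}
Let $U$ be a left-infinite word, and let $j$ be the critical position of the $Q$ in the last block of $UA$. Suppose that an admissible $x$ leaves $UA$ at a position $\leq j$, by a deviation of the parity of $j$. Then either $x$ follows $UG_0$ up to its last critical position, or $x$ leaves $UG_0$ by a deviation of the parity of $j$.
\end{lemma}

\begin{proof}
The words $UA$ and $UE$ agree up to the position $j-4$, and then continue with $2212$ and $11222$ respectively. The claim is clear if $x$ leaves $UA$ before $j-3$. Otherwise it leaves $UA$ at $j-3$, because deviations at $j-2$, $j-1$ and $j$ have the wrong parity. Among the deviations from $UE$ at $j-2,\dots,j+1$, only the one at $j$ has the parity of $j+1$, and it creates $121$. After the position $j+1$, Lemma \ref{l.chain} applies.
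\end{proof}

\begin{proposition}\label{p.trap}
Suppose that $m(x)\leq s_1-\e^{150}$.
\begin{itemize}
\item[(i)] Every occurrence of $V^4$ in $x$ is followed by $VVV\cdots$.
\item[(ii)] In the situation of Lemma \ref{l.exit}, either $x=UG$, or $x$ leaves $UG$ by a deviation of the parity of $j$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $i$ be the last critical position of an occurrence of $V^3$ or $BCV$ in $x$. We claim that $x$ cannot leave the continuation $VV$ at a position in $(i,i+2|V|]$ by a deviation of the parity of $i$.

Indeed, by Lemma \ref{l.chain}, such a deviation occurs no later than the critical position of the $Q$ in the first block of the second $V$. By Lemma \ref{l.exit}, $\lambda_i(x)$ is then at least the value given by the past of $x$ and the future $VG$, minus $O(\e^{190})$. By \eqref{e.past}, this value exceeds $s_1$ if the past ends with $BCV$. It is $s_1+O(\e^{170})$ if the past ends with $V^3$. Both cases contradict our assumption, which proves the claim.

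Since $|V|$ is odd, consecutive centers have opposite parities. So the claim excludes every deviation after $V^4$, and (i) follows. For (ii), apply the claim to the last critical position of $G_0$, whose parity is opposite to that of $j$, and to every second center after it.
\end{proof}

\begin{proposition}\label{p.W}
Suppose that $x\neq\ov W$ agrees with $\ov W$ on a left half-line and that $m(x)\leq t$. Then $x$ is a shift of $\xi$.
\end{proposition}

\begin{proof}
As $|W|$ is odd, we may shift $x$ so that it leaves $\ov W$ by an even deviation at a position $n\in(0,2|W|]$. If $n\leq i_1$, then $\lambda_0(x)>m(\ov W)+\e^{393}>t$. So $n>i_1$.

Apply Lemma \ref{l.chain} to the copy of $V$ whose last critical position is $2|W|$. It shows that $n$ is at most the critical position of the $Q$ in the first block of this copy. By Proposition \ref{p.trap} (ii), either $x=\xi$, or $x$ leaves $\xi$ by an even deviation after $i_1$. In the latter case $\lambda_{i_1}(x)>\lambda_{i_1}(\xi)=t$, which is impossible.
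\end{proof}

\section{Sequences with Markov value $t$}\label{s.unique}

This section is devoted to local uniqueness.

\begin{proposition}\label{p.unique}
If $H$ is large, the exponents of $T_1$ and the states of the switches can be chosen so that every $x$ with $m(x)=\lambda_0(x)=t$ is a shift of $\xi$ or $\xi^T$.
\end{proposition}

Index $\xi^T$ so that the mirror image of $i_1$ is $0$. Then $\xi^T$ agrees with $\ov W$ on the whole right side, and up to depth $2850$ on the left side. By Lemma \ref{l.coarse}, we may assume after a transposition that $x$ has the same $P$ around $0$ as $\xi^T$, with a $1$ on each side of it. If $x\neq\xi^T$, we call $x$ a \emph{competitor}. We must exclude all competitors.

Let $\delta_\pm$ be the differences between the coordinates $y_\pm$ of $x$ and $\xi^T$. By \eqref{e.lambda},
\begin{equation}\label{e.balance}
\delta_+=\kappa\,\delta_-\,\big(1+O(\e+|\delta_+|+|\delta_-|)\big),
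\end{equation}
and the last factor lies in $[0.97,1.03]$. So $x$ differs from $\xi^T$ on both sides. Let $U_\pm$ be the longest common prefixes of the corresponding tails. By \eqref{e.local}, they have the same depth $d$, up to $o(1)$.

\subsection{Large depths}

\begin{lemma}\label{l.far}
Every competitor has $d<1647$.
\end{lemma}

\begin{proof}
If $d>3200$, then $U_-$ contains the first four copies of $V$ in $G$. By Proposition \ref{p.trap} (i), applied to $x^T$, the two left tails coincide, a contradiction.

Let $1647\leq d\leq3200$. Compared with $\ov W$, the right deviation increases the value at one of the main positions $i_1$, $|W|$, by at least $\e^{d-392+o(1)}$. The left tail of $x$ changes this value by at most $\e^{\min\{d,2850\}+391}$. Hence $m(x)>m(\ov W)+\e^{2810}>t$, which is again a contradiction.
\end{proof}

\subsection{Depths close to a pair of centers}
For $n\in\{0,57,1589,1646\}$, the sequence $\xi^T$ has a center at depth $n$ on each side. We claim that the two prefixes ending with the $P$, respectively the $Q$, of these centers have the same $\mu$, up to a factor $1+O(\e)$. For $n=57$ and $n=1646$, they have the forms $XP$ and $X^TQ$, where $X$ begins and ends with $\run{-2}$, so \eqref{e.mult} applies. The case $n=1646-57$ follows by division.

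On the right, a copy of $T_1$ lies at depth $n+2$. On the left, if $n\neq0$, we read $T_1^T$ at depth $n-2$. A competitor is \emph{central} if, for one of these $n$, the word $U_+$ does not contain all of this $T_1$, while $U_-$ reaches the beginning of this $T_1^T$. The last condition is void for $n=0$.

By Lemma \ref{l.bridge}, a tail of $x$ beginning with $1$ has coordinate $q^j\beta$, with $\beta\in I$ and $j\leq\infty$. This leads to the following elementary equations.

\begin{lemma}\label{l.numerical}
Let $(R,b)$ be one of $(\kappa,p)$, $(\kappa q^2,p)$, $(\kappa q^4,\beta_g)$. Let $\beta,\beta'\in I$ and $j,j'\in\mathbb Z\cup\{\infty\}$. Suppose that
$$q^j\beta-b=R\,(q^{j'}\beta'-1)$$
holds up to a factor in $[0.97,1.03]$ if $j'\leq-4$, and up to an error of at most $10^{-4}$ otherwise. Then $j=j'=0$.
\end{lemma}

\begin{proof}
The left-hand side lies in the following sets:
\begin{itemize}
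\item $j=0$: $[-0.053,0.001]$ if $b=p$, and $[-0.019,0.035]$ if $b=\beta_g$;
\item $j\geq1$: $[-1.454,-0.863]$, with $(-1.107,-1.061)$ removed if $b=p$ (this is the gap between $j=3$ and $j=5$);
\item $j=-1$: $[-3.81,-3.63]$;
\item $j\leq-2$: $q^j\,[0.845,1.111]$.
\end{itemize}
For the three values of $R$, the right-hand side lies in the following sets:
\begin{itemize}
\item $j'\geq1$: $[-2.83,-1.70]$, $[-0.413,-0.248]$, $[-0.061,-0.036]$;
\item $j'=-1$: $[-7.57,-7.28]$, $[-1.105,-1.063]$, $[-0.162,-0.155]$;
\item $j'\leq-2$: $q^i\,[1.66,2.31]$, where $q^i=q^{j'}R/\kappa$ and $i\leq2$.
\end{itemize}
These are disjoint from the corresponding sets of the first list, except when $i=1$. In that case $R=\kappa q^4$ and $j'=-3$, and the right-hand side actually lies in $[-0.854,-0.812]$. So $j'=0$. The right-hand side then has modulus less than $0.11$, whence $j=0$.
\end{proof}

The $i$-th \emph{cell} of $T_1$ consists of $Z_i$, the two copies of $g$ before it and, if $i<h$, the three digits $221$ after it.

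\begin{lemma}\label{l.central}
A central competitor leaves $\xi^T$ on one side inside a cell of the above copy of $T_1$ or $T_1^T$. On the other side, it leaves $\xi^T$ inside a run $\run{-2}$, at distance at least $cH$ from both ends of this run.
\end{lemma}

\begin{proof}
For prefixes $Y_\pm$ of the two tails of $\xi^T$, write $\Delta_\pm=\delta_\pm/\mu(Y_\pm)$.

\emph{Before the centers.} Suppose that $n\neq0$. Take $Y_+$ and $Y_-$ ending just before the words $\run2P\run0P$ and $\run0Q\run{-2}Q$ which lead to the two centers. Thus $Y_+$ ends with $P\run0P\run{-2}P$, and $Y_-$ ends with $T_1^T$. By \eqref{e.balance},
\begin{equation}\label{e.Delta}
\Delta_+=\kappa q^4\Delta_-\,(1+O(\e)).
\end{equation}
Since $d\geq n-2-o(1)$, the sequence $x$ contains this $P\run0P$. By \eqref{e.lambda}, the next run of $x$ cannot have an even length $\leq N-4$. Lemma \ref{l.bridge} now gives $\Delta_+\leq O(\e)$, and hence $\Delta_-\leq O(\e)$.

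If $x$ leaves $\xi^T$ inside $T_1^T$, then $|\Delta_-|\geq1-o(1)$ by \eqref{e.outside}, so $\Delta_-<0$. By Lemma \ref{l.sweep} (ii), this happens in a cell. Then $e^{cH}\leq|\Delta_\pm|\leq\e^{-o(1)}$, which places the right deviation in $\run{-2}$ as claimed.

Otherwise, $x$ contains $Y_-$. The next tail has coordinate at most $O(\e)$, so it begins with $1$ and its coordinate is at least $-0.41$. Therefore $|\Delta_+|<0.02$, and $x$ contains $Y_+1$ by \eqref{e.outside}. In view of \eqref{e.mob}, equation \eqref{e.Delta} becomes that of Lemma \ref{l.numerical} with $(R,b)=(\kappa q^2,p)$. Here each nonlinear factor differs from $1$ by less than $0.014$, and it is $1+o(1)$ if $j'\geq-3$. So $x$ has the same runs $\run2$ and $\run0$ as $\xi^T$.

By Lemma \ref{l.bridge}, we now have $\Delta_+\leq O(\e^2)$ and $\Delta_-\geq-O(\e^2)$, so that both are $O(\e^2)$. This means that $x$ also contains the next $P$ and $Q$, each followed by $N-O(1)$ ones. We repeat this step for $\run0P$ and $\run{-2}Q$, with $(R,b)=(\kappa,p)$.

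\emph{After the centers.} At this point $x$ contains the $P$ and the $Q$ of both centers, followed by ones. For $n=0$, this is our starting point. The tails of $\xi^T$ continue with
$$\run{-2}P\run0T_1\cdots\qquad\text{and}\qquad\run0Q\run2Q\run{-2}\cdots.$$
The same step, with $(R,b)=(\kappa q^2,p)$, carries $x$ through $\run{-2}P$ and $\run0Q$. Lemma \ref{l.numerical} with $(\kappa q^4,\beta_g)$ then shows that $x$ has the same runs $\run0$ and $\run2$.

Take $Y_\pm$ ending with these two runs. Then \eqref{e.Delta} holds again, and $-O(\e)\leq\Delta_-\leq0.053$ by Lemma \ref{l.bridge}. As $x$ leaves $\xi^T$ inside $T_1$, we have $|\Delta_+|\geq\e^{o(1)}$. Hence $0<\Delta_+<0.003$.

Within the first three digits $221$ of $T_1$, the only deviation increasing $y$ and avoiding $121$ is $222$. By \eqref{e.ranges}, it gives $\Delta_+>0.02$. So, by Lemma \ref{l.sweep} (i), the right deviation is in a cell. Then $\e^{o(1)}\leq\Delta_\pm\leq e^{-cH}$, which places the left deviation in $\run{-2}$ as claimed.
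\end{proof}

\begin{lemma}\label{l.aim}
The exponents of $T_1$ can be chosen so that there is no central competitor, whatever the states of the switches are.
\end{lemma}

\begin{proof}
We choose $k_1,k_2,\dots$ in turn. Consider a deviation in the $i$-th cell, as in Lemma \ref{l.central}. The common prefix on that side ends at a point of $T_1$. Write the part of $T_1$ before this point as $Sg^{k_i-2}S'$, where $S'$ is a prefix of the cell. By \eqref{e.mult} and \eqref{e.switch},
$$\log|\mu(Sg^{k_i-2}S')|=-k_i\alpha+a+O(1/N),$$
where $a$ depends only on $k_1,\dots,k_{i-1}$ and $S'$. Up to $O(e^{-cH})$, the local data on this side depend only on $S'$ and on the state of $Z_i$.

On the other side, the local data are $O(e^{-cH})$. Moreover, the logarithm of $|\mu(U_\pm)/\mu(Y_\pm)|$ equals $\pm'\log\mu(P)+O(e^{-cH})$ modulo $\log\varphi^2$, where the sign $\pm'$ is $-$ before the centers and $+$ after them.

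Insert this into \eqref{e.Delta}, using \eqref{e.mult} and \eqref{e.local}. We find that, modulo $\log\varphi^2$, the number $k_i\alpha$ lies within $O(1/N)$ of a set $\mathcal E_i$ which depends only on $H$ and $k_1,\dots,k_{i-1}$. This set is a union of $O(\log N)$ uniformly Lipschitz images of $K\times K$: there is one for each $S'$, each state of $Z_i$, and each of the two cases of Lemma \ref{l.central}.

By \eqref{e.cover}, an $O(1/H)$-neighborhood of $\mathcal E_i$ has measure $O(H^{-0.12}\log N)=o(1)$. By \eqref{e.dense}, we can choose $k_i$ with $k_i\alpha$ at distance at least $1/H$ from $\mathcal E_i$. Since $N=4H^2$, this excludes the $i$-th cell.
\end{proof}

\subsection{The remaining depths}
Fix these exponents, and then fix $n_1$, $n_2$ and the exponents of $T_2$ as in \eqref{e.rho}. All lengths are now determined. By a \emph{copy} of one of the four registers we mean the subword running from its first switch to its last one, in any occurrence of $T_j$ or $T_j^T$ in our formulas.

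\begin{lemma}\label{l.count}
Suppose that a competitor is not central and has $d<1647$. Then there is a register, determined by $|U_+|$ and $|U_-|$, such that neither $U_+$ nor $U_-$ ends inside a copy of it, and $U_+$ contains more copies of it than $U_-$.
\end{lemma}

\begin{proof}
The word $T_1$ lies at depth $2$ in $A,B,C,E$, and $T_2$ lies at depth $5.5$ in $A,E$. So the first copies in $\xi^T$ are at the following depths:
$$\begin{array}{c|l|l}
&T_1&T_2\\\hline
\text{right}&2,14,23,32,50,59,70,79,97,106&5.5,\ 35.5,\ 62.5,\ 82.5,\ 109.5\\
\text{left}&7,25,34,43,55,64,82,91,100,112&21.5,\ 51.5,\ 78.5,\ 108.5
\end{array}$$
The next copy of $T_2$ on the left is deeper than $1000$. Hence the right side has more copies of $T_1$ when $d$ lies in
$$(2,7),\ (14,43),\ (50,55),\ (59,64),\ (70,91),\ (106,112),$$
and it has more copies of $T_2$ when $d$ lies in
$$(5.5,21.5),\ (35.5,51.5),\ (62.5,78.5),\ (82.5,108.5),\ (109.5,1000).$$
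These open intervals cover $(2,55)\cup(59,823]$. If $d$ is within $o(1)$ of $2$, $55$ or $59$, the count for $T_1$ is correct because the competitor is not central.

The two sides never meet a copy of $T_j$ at the same depth. So at most one of $U_\pm$ ends inside a copy of $T_j$, and one of the two registers of $T_j$ is not cut.

Finally, taking complements in a period of $\ov W$ shows that the difference of the two counts is unchanged under $d\mapsto1646-d$. This deals with $d>823$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.unique}]
For each register and each level $J$, choose $m_J\in\{0,\dots,5\}$ uniformly and independently, and turn on the first $m_J$ switches of this level.

Fix one of the $O(N^2)$ pairs of lengths $|U_\pm|$ covered by Lemma \ref{l.count}. Condition on all registers except the one given by that lemma. By \eqref{e.switch},
$$\log|\mu(U_+)/\mu(U_-)|=\mathrm{const}-k\sum_Jm_J\sigma_J+O(N^{-199})$$
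for some bounded integer $k\geq1$. Every switch begins and ends with $1_\ell$, so the local data on both sides vary by only $O(N^{-200})$.

If a competitor with these lengths exists, then \eqref{e.balance} and \eqref{e.local} force $\sum m_J\sigma_J$ to lie within $O(N^{-199})$ of a fixed Lipschitz image of $K\times K$. By \eqref{e.cover}, this neighborhood is covered by $O(N^{88})$ intervals of length $N^{-100}$.

On the other hand, $\sigma_{J+2}/\sigma_J=\varphi^{-4}+o(1)$ and $5/(\varphi^4-1)<0.86$. So the sums $\sum m_J\sigma_J$ are $cN^{-100}$-separated. Their number is $6^{99J_0/2}\geq N^{92}$, since $\log6/\log\varphi^4>0.93$. Thus a competitor with the given lengths exists with probability $O(N^{-4})$.

Summing over the pairs of lengths gives a probability $O(N^{-2})<1$. Hence some state of the switches excludes all these competitors. Lemmas \ref{l.far} and \ref{l.aim} exclude the others.
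\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Fix $H$ and the tuning words as in Proposition \ref{p.unique}. Item (i) follows from \eqref{e.s0} and Lemma \ref{l.allowed}.

For each fixed length and all large $n$, the subwords of $\xi^{(n)}$ of that length are exactly those of $\xi$ and $\xi^T$. Hence $m(\xi^{(n)})\to t$. By Lemma \ref{l.allowed}, the upper limits of $\lambda_i(\xi^{(n)})$ as $i\to\pm\infty$ are less than $t$. So, if $m(\xi^{(n)})$ were equal to $t$, it would be attained, and $\xi^{(n)}$ would be a shift of $\xi$ or $\xi^T$ by Proposition \ref{p.unique}. This is absurd, since $\xi^{(n)}$ contains $1_{1000N}$ only finitely many times. This proves (ii).

For (iii), let $x^k$ be sequences with $m(x^k)=\lambda_0(x^k)\to t$. It suffices to show that infinitely many of them have the required form. By Lemma \ref{l.allowed}, we may assume that $m(x^k)\leq s_1-\e^{150}$. Every limit $x$ of these sequences satisfies $m(x)=\lambda_0(x)=t$. By Proposition \ref{p.unique}, after passing to a subsequence, shifting and transposing, we have $x^k\to\xi$.

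By Proposition \ref{p.trap} (i), $x^k$ agrees with $\xi$ on a right half-line for large $k$. If $x^k=\xi$ infinitely often, we are done. Otherwise, the last position $n_k$ where they differ tends to $-\infty$. Shift $x^k$ by a multiple of $|W|$ so that this position stays bounded, and pass to a further subsequence. The limit $x'$ agrees with $\ov W$ on a right half-line, differs from $\ov W$, and satisfies $m(x')\leq t$. By Proposition \ref{p.W}, applied to its transpose, $x'$ is a shift of $\xi^T$.

Applying Proposition \ref{p.trap} (i) to the transposes, we see that, for large $k$, the shifted $x^k$ agrees with $x'$ on a left half-line which extends past the shifted position $n_k$. To the right of this position, it agrees with the corresponding shift of $\xi$. Therefore $x^k$ is a shift of some $\xi^{(n)}$. This completes the proof of Theorem \ref{t.main}. \qed

\appendix
\section{Covering the set $K$}\label{a.cover}

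We prove \eqref{e.cover}. If $X$ is a prefix of a tail $z$ not containing $121$, then
$$|\mu(X)|\asymp\prod_{k=1}^{|X|}[0;z_k,z_{k+1},\dots]^2.$$
By \eqref{e.ranges}, the continued fraction $[0;z_k,z_{k+1},\dots]$ is at most $0.6307$, $0.7078$, $0.4221$ or $0.3868$, according as $z_kz_{k+1}$ is $11$, $12$, $22$ or $21$.

Apart from a bounded number of runs at its two ends, $X$ is a concatenation of words $1_a2_b$ with $a\geq1$ and $b\geq2$, each followed by a $1$. With $s=0.88$, the sum over $a$ and $b$ of the contributions of such a word to $|\mu(X)|^{0.44}$ is at most
$$\frac{0.7078^s}{1-0.6307^s}\cdot\frac{0.4221^s\cdot0.3868^s}{1-0.4221^s}<0.85.$$
Hence $\sum_X|\mu(X)|^{0.44}<\infty$. The shortest prefixes with $|\mu(X)|\leq r$ satisfy $|\mu(X)|\asymp r$, so there are $O(r^{-0.44})$ of them. By \eqref{e.mob}, each of them determines a subset of $K$ of diameter $O(r)$, and these subsets cover $K$. \qed

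\end{document}
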